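\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\hgt}{\operatorname{ht}}

\title{Quasiconformal rigidity of Siegel disks in polynomial Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quasiconformal map between two connected polynomial Julia sets, of arbitrary degrees, preserves the rotation number of every bounded type Siegel disk up to the action of $\mathrm{PGL}_2(\Q)$. Unless the rotation number is a quadratic irrational, the map determines a holomorphic semiconjugacy between iterates on the disk. Nothing is assumed about the other critical orbits, and the Julia sets need not be locally connected. As a consequence, in an uncountable family of cubic Siegel polynomials with a common rotation number, every quasiconformal equivalence between Julia sets is an affine conjugacy.
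\end{abstract}

\maketitle

\section{Introduction}

Two compact sets in the plane are {\it quasiconformally equivalent} if a quasiconformal homeomorphism of the plane carries one onto the other. The {\it quasiconformal classification problem} asks how much of a dynamical system can be read from the equivalence class of its Julia set. The homeomorphism is not assumed to respect the dynamics.

The known answers depend sharply on the topology. Sierpi\'nski carpet Julia sets of postcritically finite maps are rigid: their quasisymmetries are M\"obius \cite{BLM}. Julia sets with cut points tend to be flexible. The basilica has infinitely many quasiconformal symmetries \cite{LM}, and a single equivalence class can contain the Julia sets and limit sets of many unrelated systems \cite{LMM}. These results concern geometrically finite dynamics.

This paper treats the problem in the presence of a Siegel disk. Let $f$ be a polynomial of degree at least two, with Julia set $J(f)$ and filled Julia set $K(f)$. A {\it Siegel disk} is a periodic Fatou component $\Delta$ on which the first return map is conformally conjugate to a rotation $z\mapsto e^{2\pi i\theta}z$. The {\it rotation number} $\theta$ is {\it of bounded type} if its continued fraction has bounded entries. It is not a topological invariant of the Julia set: by \cite{Pe}, the Julia sets of $e^{2\pi i\theta}z+z^2$, with $\theta$ of bounded type, are all homeomorphic to the basilica.

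\begin{defn}
Suppose $J(f)$ is connected. A bounded Fatou component $B$ is {\it tame} if $\partial B$ is a Jordan curve and every point of $\partial B$ has arbitrarily small neighborhoods in $J(f)$ that are continua.
\end{defn}

If $J(f)$ is locally connected, every bounded component is tame. A Siegel disk of bounded type is always tame. Indeed, its boundary is a quasicircle by a theorem of Zhang \cite{Zh}, and a connected polynomial Julia set is locally connected at every point of such a boundary by a theorem of Yang \cite{Y}.

\begin{thm}[Rigidity of Siegel disks]\label{thm.main}
Let $f$ and $g$ be polynomials with connected Julia sets, and let $\phi$ be a quasiconformal map of the plane with $\phi(J(f))=J(g)$. Let $\Delta$ be a tame Siegel disk of $f$, for instance any Siegel disk of bounded type, and let $\theta$ be its rotation number.
\begin{enumerate}
\item[(i)] For some $n\ge0$, the set $\Delta'=g^n(\phi(\Delta))$ is a Siegel disk of $g$. Its rotation number lies in the $\mathrm{PGL}_2(\Q)$-orbit of $\theta$.
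\item[(ii)] Suppose $\theta$ is not a quadratic irrational. Then $g^n\circ\phi$ agrees on $\partial\Delta$ with a map $\Phi:\overline\Delta\to\overline{\Delta'}$ of the form $z\mapsto\omega z^\ell$ in linearizing coordinates. Moreover, $\Phi\circ f^j=g^{j'}\circ\Phi$ for some $j,j'\ge1$.
\end{enumerate}
\end{thm}

Since a polynomial and its iterates have the same Julia set, one cannot expect the rotation numbers to be equal in general. Quasiconformal maps are taken to preserve orientation. The other case reduces to this one by complex conjugation.

Theorem \ref{thm.main} can determine the whole polynomial. Let $f$ be a cubic polynomial with a fixed Siegel disk $\Delta$. A {\it bubble} is a component of an iterated preimage of $\Delta$. A {\it bubble ray} is an infinite sequence of distinct bubbles, starting at $\Delta$, in which consecutive closures meet. Let $\mathcal F$ be the set of such $f$ with the following properties:
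\begin{itemize}
\item $J(f)$ is connected and locally connected;
\item $\Delta$ is of bounded type, and a critical point $c_1$ lies on $\partial\Delta$;
\item the other critical point $c_2$ is in the closure of no bubble, and is the landing point of a non-periodic bubble ray.
\end{itemize}
By \cite{YZ,DY}, the family $\mathcal F$ contains uncountably many conjugacy classes for each rotation number of bounded type.

\begin{thm}\label{thm.cubic}
Let $f,g\in\mathcal F$, and suppose the rotation number of $f$ is not a quadratic irrational. Then every quasiconformal map carrying $J(f)$ onto $J(g)$ agrees on $J(f)$ with an affine map that conjugates $f$ to $g$.
\end{thm}

These theorems do not settle the classification problem for all Julia sets. For quadratic irrationals we prove only Theorem \ref{thm.main}(i). We do not treat Cremer points, Siegel disks that are not tame, or general rational maps.

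\subsection{History and strategy of the proof}
The rigidity of carpets was proved by Bonk, Lyubich and Merenkov \cite{BLM}, and extended to quasiregular maps by Merenkov and Shen \cite{MS}. Flexibility in the presence of cut points was studied by Lyubich and Merenkov \cite{LM}, Belk and Forrest \cite{BF}, and Luo, Mj and Mukherjee \cite{LMM}. For Siegel polynomials, Yang and Zhang \cite{YZ} and Drach and Yang \cite{DY} proved {\it combinatorial} rigidity, in which an equivalence of the dynamics is given in advance. Our task is to produce such an equivalence from the Julia sets alone.

The proof compares two conformal structures along $\partial\Delta$. From inside, the points where limbs are attached form finitely many backward orbits of a rotation. From outside, the limb attached at time $k$ has harmonic measure comparable to $d^{-k}$. This picture is familiar from the theory of rotation sets \cite{BS,Za}. A quasiconformal map is bi-H\"older in the external angle, so it changes $k$ by a bounded factor. By equidistribution, it is therefore bi-Lipschitz in the internal angle.

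For bounded type, we then magnify at a point of differentiability and obtain a linear map between two lattices. This step follows the zooming method of Mostow, in the form that Schwartz \cite{Sc} used for patterns of geodesics. For unbounded type we use a counting argument instead.

\subsection{Outline of the paper}
In \S\ref{sec.limbs} we compute the harmonic measure of limbs. In \S\ref{sec.orbits} we prove a rigidity statement for backward orbits of rotations. Theorem \ref{thm.main} is deduced in \S\ref{sec.proof}, and Theorem \ref{thm.cubic} in \S\ref{sec.cubic}. Standard facts about polynomial dynamics can be found in \cite{Mi}.

\section{Limbs of a Fatou Component}\label{sec.limbs}

Let $f$ be a polynomial of degree $d\ge2$ with connected Julia set $J$, and let $A$ be its basin of infinity. Write $\T=\R/\Z$ and $m_d(t)=dt$. Let $B$ be a tame component.

\subsection{Projection to the boundary}

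\begin{lem}\label{lem.conn}
The intersection of $\partial B$ with any continuum $C\subset J$ is connected or empty.
\end{lem}

\begin{proof}
Otherwise, choose points $x_1,x_2$ in different components of $\partial B\setminus C$. By the Schoenflies theorem, $x_i$ has a neighborhood disjoint from $C$ which $\partial B$ cuts into an inner and an outer half. Both outer halves meet $A$, because $\partial B\subset\partial A$. As $A$ is connected, some arc joins $x_1$ to $x_2$ and otherwise avoids $C\cup\overline B$. Together with a crosscut of $B$, it forms a Jordan curve that misses $C$ and has points of $C$ on both sides. This is impossible.
\end{proof}

\begin{lem}\label{lem.proj}
For each $y\in J$ there is a unique $\pi_B(y)\in\partial B$ such that some continuum in $J$ contains $y$ and meets $\partial B$ exactly in $\pi_B(y)$. The map $\pi_B:J\to\partial B$ is continuous.
\end{lem}

\begin{proof}
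Uniqueness follows from Lemma \ref{lem.conn}. For existence we may assume $y\notin\partial B$. For small $\varepsilon>0$, let $C_\varepsilon$ be the component containing $y$ of
$$\{z\in J:\operatorname{dist}(z,\partial B)\ge\varepsilon\}.$$
Since $J$ is a continuum, $C_\varepsilon$ has a point at distance $\varepsilon$ from $\partial B$. So the closure $C$ of the increasing union of the $C_\varepsilon$ is a continuum that meets $\partial B$. Suppose it meets $\partial B$ in two points. Take disjoint continua $N,N'$ that are neighborhoods of these points in $J$. Some $C_\varepsilon$ meets both, and then $N\cup C_\varepsilon\cup N'$ contradicts Lemma \ref{lem.conn}.

For continuity, suppose $y_n\to y$ and $\pi_B(y_n)\to x$. Let $C_n$ be the corresponding continua, and pass to a Hausdorff limit $C$, which contains $y$ and $x$. Suppose $C$ contains another point of $\partial B$, and let $N$ be a small continuum neighborhood of that point. For large $n$, the continuum $C_n\cup N$ contradicts Lemma \ref{lem.conn}. Thus $\pi_B(y)=x$.
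\end{proof}

The fiber $\pi_B^{-1}(x)$ is the {\it limb} of $B$ at $x$. It is a continuum. A continuum in $J$ that meets $\partial B$ in at most one point lies in a single limb.

If the external ray of angle $t$ lands at $y$, put $p_B(t)=\pi_B(y)$. This defines $p_B$ on a dense set of angles. Distinct limbs are disjoint continua attached to the outside of $\overline B$, so $p_B$ weakly preserves cyclic order. Its image is dense, because $\pi_B$ is continuous and landing points are dense in $J$. Hence it extends to a continuous monotone map of degree one,
$$p_B:\T\to\partial B.$$
The {\it mass} $\mu_B(x)$ of a point $x\in\partial B$ is the length of the arc $p_B^{-1}(x)$. Points of positive mass are called {\it atoms}.

\subsection{The mass of a limb}

The image $B_1=f(B)$ is tame as well. Indeed, $f:J\to J$ is open, and a bounded Fatou component with locally connected boundary is a Jordan domain. The map $f:\partial B\to\partial B_1$ is a covering.

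\begin{lem}\label{lem.dyn}
There is a finite set $E$ of atoms of $B$ such that
$$p_{B_1}\circ m_d=f\circ p_B\quad\text{on }\ \T\setminus p_B^{-1}(E),$$
and $\mu_{B_1}(f(x))=d\,\mu_B(x)$ for every $x\in\partial B\setminus E$.
\end{lem}

\begin{proof}
Let $B'\ne B$ be a component of $f^{-1}(B_1)$. Since $B_1$ is a Jordan domain, every point of $\partial B\cap\partial B'$ is critical. By Lemma \ref{lem.conn} there is at most one such point, so $\partial B'$ lies in a single limb of $B$. Let $E_0$ be the finite set of base points of these limbs.

If $x\notin E_0$, the image of the limb at $x$ meets $\partial B_1$ only in $f(x)$. It therefore lies in the limb at $f(x)$. Let $E$ be the set of atoms in $E_0$. The first identity then holds on a dense subset of $\T\setminus p_B^{-1}(E)$, hence on all of it.

Now let $I$ be a short open arc around $x$ that is disjoint from $E$. The map $m_d$ sends the arc $p_B^{-1}(I)$ into the proper arc $p_{B_1}^{-1}(f(I))$, so it is injective there. Its image contains angles on both sides of $p_{B_1}^{-1}(f(x))$. Thus it maps $p_B^{-1}(x)$ bijectively onto $p_{B_1}^{-1}(f(x))$.
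\end{proof}

The lemma applies equally to every iterate of $f$.

Suppose $f^n(B)=\Delta$ is a Siegel disk with rotation number $\theta\in(0,1)$, and let $\ell$ be the degree of $f^n:B\to\Delta$. The linearizing map gives a homeomorphism $\xi_\Delta:\partial\Delta\to\T$. Choose a homeomorphism $\xi_B:\partial B\to\T$ with
\begin{equation}\label{eq.coord}
\ell\,\xi_B=\xi_\Delta\circ f^n.
\end{equation}
We call $\xi_B$ a {\it natural coordinate} on $\partial B$.

\begin{prop}\label{prop.atoms}
Let $N_B(\varepsilon)$ be the number of atoms of mass at least $\varepsilon$.
\begin{enumerate}
\item[(i)] Suppose $f^n(B)=\Delta$ is a Siegel disk, as above. In a natural coordinate, and up to a finite set, the atoms are the points
$$a_i-k\theta/\ell,\qquad 1\le i\le m,\quad k\ge0,$$
where $m\ge1$ and the $a_i$ lie in distinct orbits of the rotation by $\theta/\ell$. The mass of such a point satisfies $1+\log(1/\mu_B)\asymp1+k$. In particular, $N_B(\varepsilon)=O(\log(1/\varepsilon))$.
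\item[(ii)] Suppose no iterate of $B$ is a Siegel disk, and $B$ has infinitely many atoms. Then there is $\kappa>0$ such that $N_B(\varepsilon)\ge\varepsilon^{-\kappa}$ for all small $\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
By Sullivan's theorem, some image $B_0=f^n(B)$ is periodic. Let $F$ be its first return map, a polynomial of degree $D$. Let $E$ be the set given by Lemma \ref{lem.dyn} for $F$ and $B_0$.

(i) Here $F$ is a rotation on $\partial B_0$. The set $E$ is not empty, since otherwise the degree one map $p_{B_0}$ would semiconjugate $m_D$ to a homeomorphism. Mass is multiplied by $D$ at each step outside $E$. So a point whose orbit misses $E$ has mass zero, and a point that first enters $E$ at time $k$ has mass comparable to $D^{-k}$. Taking for the $a_i$ the last point of $E$ in each orbit proves the claim for $B_0$. Lemma \ref{lem.dyn} for $f^n$, together with \eqref{eq.coord}, transfers it to $B$.

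(ii) Now $F:\partial B_0\to\partial B_0$ has degree $\delta\ge2$. By Lemma \ref{lem.dyn} for $f^n$, the component $B_0$ has an atom $x$. A preimage of an atom on $\partial B_0$ either lies in $E$ or has $1/D$ times its mass. Hence the $\delta^k$ preimages of $x$ under $F^k$ on $\partial B_0$ have mass at least $cD^{-k}$, with $c>0$ independent of $k$. Their preimages on $\partial B$ satisfy the same bound with a smaller $c$.
\end{proof}

\section{Rigidity of Backward Orbits}\label{sec.orbits}

This section involves no complex dynamics.

\begin{defn}
Let $\theta$ be irrational. A {\it pattern with angle $\theta$} is a cofinite subset $X$ of
$$\{a_i-k\theta:\ 1\le i\le m,\ k\ge0\}\subset\T,$$
where $m\ge1$ and the $a_i$ lie in distinct orbits of the rotation by $\theta$. The {\it height} of $x=a_i-k\theta$ is $\hgt(x)=k$. We write $X_N$ for the set of points of height at most $N$.
\end{defn}

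\begin{prop}\label{prop.orbits}
Let $X,X'$ be patterns with angles $\theta,\theta'$. Let $H$ be an orientation preserving homeomorphism of $\T$ such that $H(X)=X'$ and, for some $L$,
\begin{equation}\label{eq.heights}
\frac1L\le\frac{1+\hgt(H(x))}{1+\hgt(x)}\le L\qquad(x\in X).
\end{equation}
Then $\theta'\in\mathrm{PGL}_2(\Q)\cdot\theta$. If $\theta$ is not a quadratic irrational, then $H$ is a rotation, and $k\theta\equiv k'\theta'\pmod1$ for some integers $k,k'\ge1$.
\end{prop}

Let $m,m'$ be the numbers of orbits in $X,X'$. We begin with two observations.

First, equidistribution gives $\#(X_N\cap I)=(m|I|+o(1))N$ for every arc $I$. Since $H(X_N)\subset X'_{L(N+1)}$, we get $m|I|\le Lm'|H(I)|$. The same argument applies to $H^{-1}$. After increasing $L$, we may assume that $L$ is an integer and that $H$ is $L$-bi-Lipschitz.

Second, suppose $H$ is a rotation. Infinitely many points $a_1-k\theta$ have their images in a single orbit of $X'$. Choose two of them so that the higher one has the higher image. Subtracting gives $k\theta\equiv k'\theta'$ with $k,k'\ge1$, and then all conclusions of the proposition hold.

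\subsection{Unbounded type}

\begin{lem}\label{lem.unbounded}
If $\theta$ or $\theta'$ is not of bounded type, then $H$ is a rotation.
\end{lem}

\begin{proof}
By symmetry, assume this of $\theta$. Let $p/q$ run through a sequence of convergents along which $\varepsilon=q|q\theta-p|\to0$. Put
$$Y=\bigcup_{i=1}^m\bigl(a_i+q^{-1}\Z\bigr)\subset\T.$$
For large $q$, both $X_{2q}$ and $X_{5L^2q}$ are within Hausdorff distance $O(\varepsilon/q)$ of $Y$. With $N=3Lq$, inequality \eqref{eq.heights} gives
$$H(X_{2q})\subset X'_N\subset X'_{N+1}\subset H(X_{5L^2q}).$$
So $X'_N$ and $X'_{N+1}$ are within Hausdorff distance $O(\varepsilon/q)$ of $H(Y)$.

The complementary arcs of $Y$, or {\it gaps}, have at most $m$ different lengths. Among the numbers $\delta=(10L^2)^j\sqrt\varepsilon$ with $0\le j\le m$, we can therefore choose one such that no gap of $Y$ has length in $[\delta/(3Lq),\,3L\delta/q]$. Call a gap of a finite set {\it long} if its length exceeds $\delta/q$. Since $\delta\to0$, the set $Y$ has at least $q$ long gaps. Let $\nu_q$ be the normalized counting measure on their left endpoints. It is invariant under the rotation by $1/q$, so $\nu_q$ tends to Lebesgue measure.

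The map $H$ sends long gaps of $Y$ to gaps of length at least $3\delta/q$, and the other gaps to gaps of length at most $\delta/(3q)$. As $\varepsilon=o(\delta)$, the long gaps of $X'_N$ correspond bijectively to the images of the long gaps of $Y$, with endpoints moved by $O(\varepsilon/q)$. The same holds for $X'_{N+1}$.

Finally, $X'_N-\theta'$ and $X'_{N+1}$ differ in a bounded number of points, hence in a bounded number of gaps. It follows that $H_*\mathrm{Leb}=\lim H_*\nu_q$ is invariant under the rotation by $\theta'$. Thus $H_*\mathrm{Leb}=\mathrm{Leb}$.
\end{proof}

\subsection{Bounded type}

Assume now that $\theta$ and $\theta'$ are both of bounded type. Lift $H$, $X$ and $X'$ to $\R$, and put
$$\Gamma=\Z+\theta\Z,\qquad\Gamma'=\Z+\theta'\Z.$$
There is $c>0$ such that
\begin{equation}\label{eq.dioph}
|p+k\theta'|\ge\frac{c}{1+|k|}\qquad\text{for all }(p,k)\in\Z^2\setminus\{0\},
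\end{equation}
and likewise for $\theta$. Let $p_n/q_n$ be the convergents of $\theta$, and let $\beta_n=q_n\theta-p_n$. Both $(\beta_n)$ and $(q_n)$ satisfy the recurrence
\begin{equation}\label{eq.rec}
u_{n+1}=b_{n+1}u_n+u_{n-1},
\end{equation}
where the partial quotients $b_n$ are bounded.

\begin{lem}\label{lem.slope}
Suppose $H$ is differentiable at $x$, with derivative $s$. Then $Ms\,\Gamma\subset\Gamma'$, where $M=m'!$.
\end{lem}

\begin{proof}
For large $n$, choose $y\in X$ with
$$|y-x|\le2/q_n,\qquad(m'+1)q_n<\hgt(y)\le(m'+2)q_n.$$
The $m'+1$ points $y+j\beta_n$, $0\le j\le m'$, belong to $X$. They have height $O(q_n)$ and lie within $O(1/q_n)$ of $x$. Two of them have their images in the same orbit of $X'$. The difference of these images is an element of $\Gamma'$ equal to $js\beta_n+o(1/q_n)$, for some $1\le j\le m'$. By \eqref{eq.heights}, its coefficient of $\theta'$ is $O(q_n)$. Multiplying by $M/j$, we obtain $\gamma_n\in\Gamma'$, again with coefficient $O(q_n)$, such that
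$$\gamma_n=Ms\beta_n+o(1/q_n).$$

The element $\gamma_{n+1}-b_{n+1}\gamma_n-\gamma_{n-1}$ of $\Gamma'$ has coefficient $O(q_n)$ and size $o(1/q_n)$. By \eqref{eq.dioph}, it vanishes for large $n$. So $(\gamma_n)$ eventually solves \eqref{eq.rec}, and it tends to $0$. Since $q_n\to\infty$, the solutions that tend to $0$ are the multiples of $(\beta_n)$. Hence $\gamma_n=Ms\beta_n$ for large $n$. This proves the lemma, as $\beta_n$ and $\beta_{n+1}$ generate $\Gamma$.
\end{proof}

\begin{lem}\label{lem.equal}
Suppose $H$ is differentiable at $x_1$ and $x_2$, with derivatives $s_1$ and $s_2$. If $s_1/s_2$ is rational, then $s_1=s_2$.
\end{lem}

\begin{proof}
Consider the lattices of covolume one
$$\Lambda_n=\bigl\{\bigl(q_n(p-k\theta),\,k/q_n\bigr):p,k\in\Z\bigr\}\subset\R^2.$$
Their nonzero vectors $(u,v)$ satisfy $|uv|\ge c/2$ or $|u|\ge q_n$. By Mahler's criterion, a subsequence converges to a lattice $\Lambda$, whose nonzero vectors satisfy $|uv|\ge c/2$. The first coordinate maps $\Lambda$ injectively onto a dense subgroup $G\subset\R$. Let $G_+$ be the image of the vectors with $v>0$.

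For $x\in\R$, consider the rescaled pattern
$$\bigl\{\bigl(q_n(y-x),\,\hgt(y)/q_n\bigr):y\in X\bigr\}.$$
Apart from points of second coordinate $O(1/q_n)$, it is the part in the upper half-plane of a union of $m$ translates of $\Lambda_n$. The relative positions of these translates do not depend on $x$. Pass to a subsequence along which they converge, for $x=x_1$ and for $x=x_2$. Let $Y_i$ be the set of first coordinates of the limit points in the open upper half-plane, for $x=x_i$.

Write $U\approx V$ if the symmetric difference of $U,V\subset\R$ is locally finite. A lattice has finitely many points in a bounded rectangle, so $G_++t\approx G_+$ for $t\in G$. Therefore
$$Y_i\approx G_++F+w_i,$$
where $w_i\in\R$, and $F$ is a finite set of distinct classes modulo $G$ that does not depend on $i$. The set $G_+$ is not locally finite. Consequently, $Y_i+t\approx Y_i$ holds exactly when $t$ belongs to the group
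$$\widehat G=\{t\in\R:G+F+t=G+F\}.$$
This group contains $G$ with finite index, so it is isomorphic to $\Z^2$.

Carry out the same construction for $X'$ at the points $H(x_1)$ and $H(x_2)$, with the same scales $q_n$. We get sets $Y_i'$ and a group $\widehat G'$. By \eqref{eq.heights}, points of height comparable to $q_n$ correspond under $H$ to points of height comparable to $q_n$. Differentiability at $x_i$ then gives $s_iY_i=Y_i'$. Hence
$$s_1\widehat G=\widehat G'=s_2\widehat G.$$
The only positive rational number whose multiplication preserves $\widehat G\cong\Z^2$ is $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.orbits}]
By Lemma \ref{lem.unbounded} and the second observation above, we may assume that both angles are of bounded type. The bi-Lipschitz map $H$ has a positive derivative $s$ at almost every point. By Lemma \ref{lem.slope},
$$s(\Q+\Q\theta)=\Q+\Q\theta'.$$
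Thus $\theta=s\theta/s$ is the image of $\theta'$ under an element of $\mathrm{PGL}_2(\Q)$.

The ratio $r$ of two such derivatives preserves $\Q+\Q\theta$. So $r=a+b\theta$ with $a,b\in\Q$, and $b\theta^2\in\Q+\Q\theta$. If $\theta$ is not quadratic, then $b=0$, and Lemma \ref{lem.equal} gives $r=1$. A Lipschitz circle homeomorphism whose derivative is constant almost everywhere is a rotation.
\end{proof}

\section{Rigidity in the Dynamical Plane}\label{sec.proof}

We prove a statement that also covers preimages of Siegel disks.

\begin{prop}\label{prop.component}
Let $f,g,\phi$ be as in Theorem \ref{thm.main}. Let $B$ be a tame component of $f$ that is eventually mapped onto a Siegel disk with rotation number $\theta$. Then $B'=\phi(B)$ is eventually mapped onto a Siegel disk of $g$, with rotation number $\theta'\in\mathrm{PGL}_2(\Q)\cdot\theta$. If $\theta$ is not a quadratic irrational, then $\phi:\partial B\to\partial B'$ is a rotation in natural coordinates.
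\end{prop}

\begin{proof}
Tameness is a topological property, so $B'$ is tame, and $\pi_{B'}\circ\phi=\phi\circ\pi_B$. The map $\phi$ carries one basin of infinity quasiconformally onto the other. In B\"ottcher coordinates it has quasisymmetric boundary values $h:\T\to\T$. If the ray of angle $t$ for $f$ lands at $y$, then by Lindel\"of's theorem the ray of angle $h(t)$ for $g$ lands at $\phi(y)$. Hence
$$p_{B'}\circ h=\phi\circ p_B.$$
The maps $h$ and $h^{-1}$ are H\"older continuous. So $\phi$ is a bijection between the atoms of $B$ and those of $B'$, and
\begin{equation}\label{eq.holder}
1+\log\frac1{\mu_{B'}(\phi(x))}\asymp1+\log\frac1{\mu_B(x)}.
\end{equation}

By Proposition \ref{prop.atoms}(i), the component $B'$ has infinitely many atoms, and $N_{B'}(\varepsilon)=O(\log(1/\varepsilon))$. By Proposition \ref{prop.atoms}(ii), some iterate of $B'$ is a Siegel disk.

Now apply Proposition \ref{prop.atoms}(i) on both sides, and discard finitely many corresponding pairs of atoms. In natural coordinates, the remaining atoms form two patterns whose angles are rational multiples of $\theta$ and $\theta'$. The map $H=\xi_{B'}\circ\phi\circ\xi_B^{-1}$ carries one onto the other, and \eqref{eq.holder} gives \eqref{eq.heights}. Proposition \ref{prop.orbits} finishes the proof.
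\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply Proposition \ref{prop.component} with $B=\Delta$. This proves (i).

For (ii), let $\ell$ be the degree of $g^n:\phi(\Delta)\to\Delta'$. By \eqref{eq.coord},
$$\xi_{\Delta'}\circ g^n\circ\phi=\ell\,\xi_\Delta+\text{const},$$
so $\Phi$ has the stated form. The two patterns have angles $\theta$ and $\theta'/\ell$. Proposition \ref{prop.orbits} therefore gives $k,k'\ge1$ with $\ell k\theta\equiv k'\theta'\pmod1$. If $\Delta$ and $\Delta'$ have periods $p$ and $p'$, then $\Phi\circ f^{pk}=g^{p'k'}\circ\Phi$.
\end{proof}

\section{Cubic Siegel Polynomials}\label{sec.cubic}

\subsection{Clusters and addresses}

Let $\theta$ be of bounded type, let $Q(z)=e^{2\pi i\theta}z+z^2$, and let $\iota$ be the affine involution with $Q\circ\iota=Q$. The Julia set of $Q$ is locally connected \cite{Pe}. Its bounded Fatou components, joined when their closures touch, form a tree. We call it the {\it model tree}, and denote its set of ends by $\mathcal E$. The map $Q$ induces a two-to-one map $\sigma:\mathcal E\to\mathcal E$, whose fibers are the pairs $\{e,\iota e\}$.

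In its natural coordinate, each component has its touching points at $x-k\theta$, $k\ge0$, for some $x$. Call $k$ the {\it index} of the touching point on that component. The critical point is the only touching point that has index $0$ on both sides. It follows that the only automorphisms of the model tree that preserve indices are the identity and $\iota$.

Let $f\in\mathcal F$ have rotation number $\theta$. A {\it cluster} is a maximal union of closed bubbles in which any two are linked by a finite chain of touching bubbles. The {\it main cluster} $T$ is the one containing $\Delta$. We use the following results of Yang and Zhang.

\begin{thm}[\cite{YZ}]\label{thm.YZ}
The main cluster is identified with the union of the closed bounded Fatou components of $Q$ by a conjugacy that is conformal in the interior. Let $a(f)\in\mathcal E$ be the end of the bubble ray landing at $c_2$. Two maps in $\mathcal F$ with the same $\theta$ and the same $a(f)$ are affinely conjugate.
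\end{thm}

In \cite{YZ} the parameter is recorded by the co-critical point, which lies at the end $\iota a(f)$. By the definition of $\mathcal F$, the {\it address} $a=a(f)$ is not periodic under $\sigma$.

Every bounded Fatou component of $f$ is a bubble. Indeed, both critical points are in $J(f)$, so there are no attracting or parabolic cycles. The boundary of a Siegel disk lies in the closure of the critical orbits, hence in $\overline T$. But $K(f)$ is full, so a component outside $T$ has at most one boundary point in $\overline T$.

Since $K(f)$ is full and locally connected, the bubbles of each cluster form a tree. Each end of a cluster has a landing point. Distinct ends land at distinct points, and these points are not on the closed bubbles of that cluster.

A cluster $S\ne T$ contains no critical point. So $f$ maps its tree of bubbles onto that of another cluster by a covering, hence by an isomorphism. Each bubble of $T$ has three preimages, two of which are in $T$. Thus
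$$f^{-1}(T)=T\sqcup T_1$$
for a single cluster $T_1$, and every $S\ne T$ is eventually mapped onto $T_1$ and then onto $T$. In this way each cluster is identified with the model tree, compatibly with natural coordinates. Let $M(S)\subset\mathcal E$ be the set of ends of $S$ that land at cut points of $K(f)$.

\begin{lem}\label{lem.marked}
Put $M_a=\bigcup_{k\ge0}\sigma^{-k}(a)$. Then $M(T)=M_a$, and $M(S)=M_a\cup\{\sigma a\}$ for every cluster $S\ne T$.
\end{lem}

\begin{proof}
The number of external rays landing at $z$ is the local degree of $f$ at $z$ times the number landing at $f(z)$. So every iterated preimage of $c_2$ is a cut point.

Conversely, let $z$ be the landing point of an end of $T$, and suppose its orbit avoids $c_2$. If $z$ were a cut point, two rays landing at $z$ would bound an open sector disjoint from $\overline T$. Such a sector contains no critical point. It is mapped homeomorphically onto a sector of the same kind at $f(z)$, with three times the angular width. This cannot continue forever. Hence $M(T)=M_a$. In particular, $f(c_2)$ is not a cut point, because $a$ is not periodic.

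The end $\sigma a$ of $T$ lands at $f(c_2)$, and two of its three lifts land at $c_2$. The ends $a$ and $\iota a$ of $T$ land at distinct points. So the lift in $T_1$ lands at $c_2$. No end of any cluster $S\ne T,T_1$ lands at $c_2$. Otherwise, ends of the two different clusters $f(S)$ and $T$ would land at $f(c_2)$, making it a cut point.

Now follow the landing point of an end $e$ of $S\ne T$. It is a cut point exactly when its orbit meets $c_2$. This happens either on reaching $\overline{T_1}$, when $e=\sigma a$, or after reaching $\overline T$, when $e\in M_a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.cubic}}

Let $\phi$ be a quasiconformal map with $\phi(J(f))=J(g)$. Objects associated with $g$ are marked with a prime.

{\it Step 1: the rotation numbers agree.} The map $\phi$ preserves bubbles, touching points and clusters. By Proposition \ref{prop.component}, it is a rotation in natural coordinates on the boundary of every bubble. This rotation carries a set $\{x-k\theta\}_{k\ge0}$ onto a set $\{x'-k\theta'\}_{k\ge0}$. Taking differences gives $\Z\theta=\Z\theta'$ in $\T$, so $\theta'=\pm\theta$. The minus sign is impossible, because a backward orbit of an irrational rotation is not a forward orbit.

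Thus $\theta'=\theta$, and $\phi$ preserves indices. Read in the model tree, its restriction to each cluster $S$ is the identity or $\iota$. Consequently,
$$M'(\phi(S))=M(S)\quad\text{or}\quad M'(\phi(S))=\iota M(S).$$

{\it Step 2: the main cluster is preserved.} For $M\subset\mathcal E$, consider the cardinality of $M\setminus\iota M$. It is unchanged when $M$ is replaced by $\iota M$. Since $a$ is not periodic, the $\iota$-invariant set
$$M_a^*=\bigcup_{k\ge1}\sigma^{-k}(a)$$
contains neither $a$ nor $\sigma a$. So $M_a\setminus\iota M_a=\{a\}$. For $M=M_a\cup\{\sigma a\}$, the set $M\setminus\iota M$ is empty if $\sigma a=\iota a$, and equals $\{a,\sigma a\}$ otherwise. By Lemma \ref{lem.marked}, the main cluster is the only one for which the cardinality is $1$. Hence $\phi(T)=T'$.

{\it Step 3: the addresses agree.} Suppose $\phi$ acts on $T$ as $\iota$. Then $a'=\iota a$ and $M_{a'}^*=M_a^*$. A point of $\sigma^{-1}(\iota a)$ then lies in $\sigma^{-k}(a)$ for some $k\ge1$, so $\sigma^{k-1}(\iota a)=a$. The case $k=1$ is impossible, as $\iota a\ne a$. For $k\ge2$ we get $\sigma^{k-1}(a)=a$, which is also impossible.

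So $\phi$ acts on $T$ as the identity, and $a'=a$. By Theorem \ref{thm.YZ}, an affine map conjugates $f$ to $g$. After composing with its inverse, we may assume that $f=g$. By the preceding argument, $\phi$ then fixes $\overline T\cap J(f)$ pointwise.

{\it Step 4: $\phi$ is the identity on $J(f)$.} Suppose $\phi$ fixes $\overline S\cap J(f)$ pointwise, and let $\tilde S$ be another cluster whose closure meets $\overline S$ at a point $z$. The set $K(f)\setminus\{z\}$ has finitely many components, since finitely many rays land at $z$ \cite{Ki}. The map $\phi$ preserves their cyclic order and preserves one of them. So it preserves each of them.

Each of these components meets at most one cluster having $z$ in its closure. Indeed, the regulated arcs joining $z$ to two such clusters would overlap near $z$, and so would pass through a common bubble. Hence $\phi(\tilde S)=\tilde S$. On $K(Q)$, the involution $\iota$ fixes only the critical point, and it exchanges the two sides there. So $\phi$ cannot act on $\tilde S$ as $\iota$, and therefore it acts as the identity.

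The continuum $\overline T$ contains all critical values of $f^n$. So $f^{-n}(\overline T)$ is connected, and it is a finite union of closures of clusters. Induction along chains of clusters shows that $\phi$ fixes the boundary of every bubble pointwise. These boundaries are dense in $J(f)$. \qed

\begin{thebibliography}{LMM}

\bibitem[BF]{BF} J. Belk and B. Forrest, {\it Quasisymmetries of finitely ramified Julia sets}, arXiv preprint.

\bibitem[BLM]{BLM} M. Bonk, M. Lyubich and S. Merenkov, {\it Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. 301 (2016).

\bibitem[BS]{BS} S. Bullett and P. Sentenac, {\it Ordered orbits of the shift, square roots, and the devil's staircase}, Math. Proc. Cambridge Philos. Soc. 115 (1994).

\bibitem[DY]{DY} K. Drach and J. Yang, {\it Rigidity of bounded-type Siegel polynomials}, arXiv preprint, 2025.

\bibitem[Ki]{Ki} J. Kiwi, {\it Wandering orbit portraits}, Trans. Amer. Math. Soc. 354 (2002).

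\bibitem[LMM]{LMM} Y. Luo, M. Mj and S. Mukherjee, {\it Universality of the Basilica}, arXiv:2601.13553.

\bibitem[LM]{LM} M. Lyubich and S. Merenkov, {\it Quasisymmetries of the Basilica and the Thompson group}, Geom. Funct. Anal. 28 (2018).

\bibitem[MS]{MS} S. Merenkov and L. Shen, {\it Quasiregular maps of Sierpi\'nski carpet Julia sets}, arXiv:2601.18109.

\bibitem[Mi]{Mi} J. Milnor, {\it Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Pe]{Pe} C. L. Petersen, {\it Local connectivity of some Julia sets containing a circle with an irrational rotation}, Acta Math. 177 (1996).

\bibitem[Sc]{Sc} R. E. Schwartz, {\it Symmetric patterns of geodesics and automorphisms of surface groups}, Invent. Math. 128 (1997).

\bibitem[Y]{Y} J. Yang, {\it Local connectivity of polynomial Julia sets at bounded type Siegel boundaries}, Adv. Math. (2024).

\bibitem[YZ]{YZ} J. Yang and R. Zhang, {\it Rigidity of bounded type cubic Siegel polynomials}, arXiv:2311.00431.

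\bibitem[Za]{Za} S. Zakeri, {\it Rotation Sets and Complex Dynamics}, Lecture Notes in Math. 2214, Springer, 2018.

\bibitem[Zh]{Zh} G. Zhang, {\it All bounded type Siegel disks of rational maps are quasi-disks}, Invent. Math. 185 (2011).

\end{thebibliography}

\end{document}
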